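\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setenumerate{label={\normalfont(\roman*)},wide}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Polynomial extensions of Skolem arithmetic]{Decidability of extensions of Skolem arithmetic by polynomial ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

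\begin{abstract}
Let $X_f$ be the set of positive values of an integer-valued polynomial $f$. We show that $\Th(\NN;\times,X_f)$ is decidable if $f$ has only one distinct complex root, and that it interprets true arithmetic otherwise. This answers a question of Korec. For quadratic $f$, we show that addition is definable with parameters exactly when $f$ has two distinct roots and has a root in every ring $\ZZ_p$. Finally, we show that Hilbert's tenth problem is unsolvable for systems of monomial equations in which specified unknowns must be one less than a square.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Skolem arithmetic is the first-order theory $\Th(\NN;\times)$ of the positive integers with multiplication. It is decidable \cite{Mos52}, because prime factorisation identifies $(\NN;\times)$ with a direct sum of copies of $(\NN_0;+)$. A small amount of additive information can destroy decidability: Robinson \cite{Rob49} defined addition from multiplication and the successor function, and Korec \cite{Kor96} showed that the relation $|x-y|=1$ can replace the successor. On the other hand, Maurin \cite{Mau97} proved that the theory stays decidable when one adds the order restricted to primes. B\`es and Richard \cite{BR98} showed that the order restricted to prime powers is enough to define addition, and C\'egielski, Matiyasevich and Richard \cite{CMR96} found undecidable extensions in which addition is not definable. We refer to \cite{Bes01} for a survey.

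The extensions just listed are by binary relations or functions. Among unary predicates, the first to consider are ranges of polynomials. For Presburger arithmetic their effect has long been known: addition and the range of any polynomial of degree at least $2$ define multiplication \cite{Put57,Buc60}. The proof takes differences of consecutive values, and neither differences nor the notion of being consecutive are available in Skolem arithmetic. Korec \cite{Kor01} asked whether $\Th(\NN;\times,X)$ is decidable when $X$ is the range of a polynomial.

\subsection{New Results}
Throughout, $f\in\QQ[x]$ is a non-constant polynomial with positive leading coefficient such that $f(\ZZ)\subseteq\ZZ$, and
\[
X_f=f(\NN)\cap\NN.
\]
Some of these sets are harmless. For instance, the squares are already definable from multiplication. Our main result says that the harmless polynomials are exactly the constant multiples of powers of linear polynomials.

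\begin{alphatheorem}\label{thm:A}
\begin{enumerate}
\item If $f$ has only one distinct complex root, then $\Th(\NN;\times,X_f)$ is decidable.
\item If $f$ has at least two distinct complex roots, then $(\NN;\mid,X_f)$ interprets $(\NN_0;+,\times)$ without parameters. In particular, $\Th(\NN;\times,X_f)$ is undecidable.
\end{enumerate}
\end{alphatheorem}

Note that part (ii) needs only the divisibility relation. It does not assert that addition on $\NN$ is definable, and this can indeed fail. Recall that $f$ is \emph{intersective} if it has a root in the ring of $p$-adic integers $\ZZ_p$ for every prime $p$.

\begin{alphatheorem}\label{thm:B}
If addition is definable with parameters in $(\NN;\times,X_f)$, then $f$ is intersective and has at least two distinct roots. If $f$ is quadratic, then the converse also holds.
\end{alphatheorem}

Thus the numbers $n^2+1$ give an undecidable extension of Skolem arithmetic which does not define addition. In contrast, addition is definable with parameters from multiplication and the $s$-gonal numbers for every $s\geq 3$ other than $s=4$.

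For addition and the squares, existential undecidability is the subject of B\"uchi's problem; see Xiao \cite{Xia24}. We prove a multiplicative counterpart for the shifted squares.

\begin{alphatheorem}\label{thm:C}
No algorithm solves the following problem. The input is a finite system of equations between monomials in $x_1,\dots,x_r$ with positive integer coefficients, together with a set $I\subseteq\{1,\dots,r\}$. The task is to decide whether the system has a solution in $\NN$ such that $x_i+1$ is a square for every $i\in I$.
\end{alphatheorem}

\subsection{Proof Outline}
For Theorem \ref{thm:A}(ii), we store a finite set of integers in the list of those elements of $X_f$ that divide a single number. To add an item to the list, we multiply that number by part of a new value $f(n)$. The difficulty is that other values $f(m)$ may then become divisors too. We show that $n$ can be chosen so that this does not happen. Small $m$ are excluded by counting solutions of congruences. Large $m$ give integer points on a few strictly convex curves, and such points are rare. Theorem \ref{thm:A}(i) is proved with tree automata.

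For Theorem \ref{thm:B}, we observe that the set of $z$ with $xz^2\in X_f$ is governed by a Pell equation. Reducing its solutions modulo a prime $p$ reveals the odd divisors of $p-1$ and $p+1$. These determine $p$ in terms of smaller numbers, and the storage mechanism lets us carry out the resulting recursion in first-order logic.

For Theorem \ref{thm:C}, we use the gaps between solutions of a Pell equation to define the map $m\mapsto m^2-1$ existentially. From this map we recover the relation $|x-y|=1$, and then a copy of the ring $\ZZ$.

\subsection{Future directions}

\subsubsection{Higher degrees}
Our definition of addition depends on Pell equations, and we have no substitute for them beyond degree $2$. We have also not determined whether the parameters in Theorem \ref{thm:B} can always be removed.

\begin{question}
Is addition definable in $(\NN;\times,X_f)$ for every intersective $f$ with at least two distinct roots?
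\end{question}

\subsubsection{Existential theories}
The proof of Theorem \ref{thm:A}(ii) uses several quantifier alternations, while Theorem \ref{thm:C} treats only one polynomial.

\begin{question}
For which $f$ is the existential theory of $(\NN;\times,X_f)$, with constants, decidable?
\end{question}

\subsection{Notation}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. We write $F\ll G$ or $F=O(G)$ if $|F|\leq cG$ for a constant $c$. Definability means first-order definability, without parameters unless we say otherwise. When $f$ is fixed, we abbreviate $X_f$ to $X$.

\section{Polynomial values and Pell equations}\label{sec:prelim}

We begin with two facts about the values of $f$. Assume that $f$ has degree $d$ and at least two distinct roots. Let $e$ be the largest multiplicity of a root, so that $e\leq d-1$, and put $\e=1/(4d^2)$.

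The first fact says that a given integer divides few values of $f$.

\begin{lemma}\label{lem:classes}
There is a constant $w_0=w_0(f)$ with the following property. If $t\in\NN$ has no prime factor $\leq w_0$, then $t$ has a divisor $q\geq t^{1/e}$ such that the integers $n$ with $t\mid f(n)$ lie in at most $q^{\e}$ residue classes modulo $q$.
\end{lemma}
\begin{proof}
Let $g\in\ZZ[x]$ have the same roots as $f$, all of them simple. Then $Dg^e=fh$ for some $D\in\NN$ and $h\in\ZZ[x]$. Choose $w_0$ larger than $d^{1/\e}$ and than every prime dividing $D$, the leading coefficient of $g$ or the discriminant of $g$. Put $q=\prod_p p^{\lceil v_p(t)/e\rceil}$.

If $t\mid f(n)$ then $t\mid g(n)^e$, and so $q\mid g(n)$. By Hensel's lemma, for each $p\mid q$ the polynomial $g$ has at most $d\leq p^{\e}$ roots modulo any power of $p$. The Chinese remainder theorem completes the proof.
\end{proof}

The second fact says that a given ratio occurs between few pairs of values. It rests on the following bound of Jarn\'{\i}k \cite{Jar26}, whose short proof we recall.

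\begin{lemma}\label{lem:jarnik}
Let $\psi$ be a strictly increasing function on an interval which is strictly convex or strictly concave. Then the graph of $\psi$ contains $O(H^{2/3})$ integer points of $[1,H]^2$, with an absolute constant.
\end{lemma}
\begin{proof}
The differences of consecutive integer points on the graph are vectors in $\NN^2$ with distinct slopes, and their coordinates add up to at most $2H$. At most $H^{2/3}$ of them have coordinate sum $\leq H^{1/3}$, and at most $2H^{2/3}$ have a larger one.
\end{proof}

\begin{lemma}\label{lem:ratio}
There is a constant $x_0=x_0(f)\geq1$ such that, uniformly in $\lambda>0$, there are $O(H^{2/3})$ pairs of distinct integers $n,m\in[x_0,H]$ with $f(m)=\lambda f(n)$.
\end{lemma}
\begin{proof}
Put $L=\log f$ and $R=L''/(L')^2=-(f/f')'$. The non-zero rational function $f/f'$ vanishes at two distinct points, so it is not a polynomial of degree at most $1$. Hence $R$ is a non-constant rational function. Choose $x_0$ so that on $[x_0,\infty)$ the functions $f,f'$ are positive and $R$ is strictly monotone.

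If $\lambda=1$ there are no such pairs. Otherwise, for $x,y\geq x_0$, the equation $L(y)=L(x)+\log\lambda$ defines a function $y=\psi(x)$ on an interval, and $y-x$ has the sign of $\log\lambda$ throughout. Differentiating twice gives
\[
\psi'(x)=\frac{L'(x)}{L'(y)}>0,\qquad
\psi''(x)=\frac{L'(x)^2}{L'(y)}\bigl(R(x)-R(y)\bigr).
\]
Thus $\psi''$ is non-zero and has constant sign, and Lemma \ref{lem:jarnik} applies.
\end{proof}

Finally, we collect some standard properties of Pell equations. For an integer $\kappa\geq2$, define integers $T_j=T_j(\kappa)$ and $U_j=U_j(\kappa)$ by
\[
T_j+U_j\sqrt{\kappa^2-1}=\bigl(\kappa+\sqrt{\kappa^2-1}\bigr)^j.
\]
Items (i) and (ii) below can be found in \cite[Sec.~2]{Dav73}. Item (iii) follows from the binomial theorem, and item (iv) from the formula $U_j=(\omega^j-\omega^{-j})/(\omega-\omega^{-1})$ in $\FF_{p^2}$.

\begin{lemma}\label{lem:pell}
\begin{enumerate}
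\item The solutions of $T^2-(\kappa^2-1)U^2=1$ in $\NN$ are the pairs $(T_j,U_j)$ with $j\geq1$.
\item The sequence $U_j$ is increasing, with $U_2=2\kappa$ and $U_4=8\kappa^3-4\kappa$. We have $U_j\equiv j\pmod 2$, and $U_i\mid U_j$ whenever $i\mid j$.
\item We have $T_j\equiv\kappa^j$ and $U_j\equiv j\kappa^{j-1}$ modulo $\kappa^2-1$.
\item Let $p\nmid \kappa^2-1$ be odd, and let $\omega\in\FF_{p^2}$ satisfy $\omega+\omega^{-1}=2\kappa$. Then $p\mid U_j$ if and only if $\omega^{2j}=1$.
\end{enumerate}
\end{lemma}

\section{Proof of the undecidable case}\label{sec:undec}

In this section we prove Theorem \ref{thm:A}(ii), so $f$ has at least two distinct roots. We first show that one can add a single element of $X$ to the divisors of a number without adding any other. Repeating this step codes finite sets, and the coding yields an interpretation of arithmetic.

\subsection{Adding one divisor}
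We want to prescribe the small prime factors of a value of $f$. The following definition lists the possibilities.

\begin{definition}
A number $B\in\NN$ is \emph{admissible} if for every prime $p$ there is an integer $n$ with $v_p(f(n))=v_p(B)$.
\end{definition}

\begin{proposition}\label{prop:one}
Let $A\in\NN$ and let $B$ be an admissible divisor of $A$. Then there is an integer $C>1$, coprime to $A$, such that $BC\in X$ and every element of $X$ dividing $AC$ either divides $A$ or equals $BC$.
\end{proposition}
\begin{proof}
In this proof, implicit constants depend only on $f$ and $A$. Put
\[
\eta=d\e=\frac1{4d},\qquad \sigma=(1-\e)\frac de.
\]
Since $e\leq d-1$ and $\e<1/d$, we have $\sigma>1$.

Let $w\geq\max(w_0,A)$ be a large number, to be fixed below. By the $p$-adic continuity of $f$ and the Chinese remainder theorem, there is a residue class modulo some $W$ on which $v_p(f(n))=v_p(B)$ for all $p\leq w$. We may take $W$ to have no prime factor greater than $w$. Let $N$ be large in terms of $w$ and $W$, and let $\mathcal N$ be the set of integers of this class in $(N,2N]$. Then $|\mathcal N|\geq N/W-1$. For $n\in\mathcal N$ we have $f(n)=BC_n$, where $C_n>1$ has no prime factor $\leq w$. In particular, $C_n$ is coprime to $A$.

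Call $m\in\NN$ an \emph{obstruction} for $n\in\mathcal N$ if
\[
m\neq n,\qquad f(m)>0,\qquad f(m)\mid AC_n,\qquad f(m)\nmid A.
\]
It suffices to find an $n\in\mathcal N$ with no obstruction, for then we can take $C=C_n$.

Suppose that $m$ is an obstruction for $n$. Let $t_m$ be the largest divisor of $f(m)$ with no prime factor $\leq w$. Then $t_m\mid C_n$ and $f(m)/t_m$ divides $A$. Since $f(m)\nmid A$, we have $t_m>1$, and hence $f(m)>w$. It follows that $m\geq m_0$, where $m_0$ depends only on $f$ and $w$ and tends to infinity with $w$. Taking $w$ large, we may assume that $m_0\geq x_0$ and that $m^d\ll f(m)\ll m^d$ for all $m\geq m_0$. We split the obstructions into two ranges.

\emph{Small obstructions: $m\leq N^{1-\eta}$.} Fix an $m$ in this range which is an obstruction for some $n$. Let $q_m$ be the divisor of $t_m$ given by Lemma \ref{lem:classes}. Since $f(m)/A\leq t_m\leq f(m)$, we have
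\[
m^{d/e}\ll q_m\ll m^d.
\]
Moreover, $q_m$ is coprime to $W$. So the number of $n\in\mathcal N$ for which $m$ is an obstruction is at most
\[
q_m^{\e}\left(\frac{N}{Wq_m}+1\right)\ll \frac NW\,m^{-\sigma}+m^{\eta}.
\]
Summing over $m_0\leq m\leq N^{1-\eta}$, we see that the number of $n\in\mathcal N$ with a small obstruction is
\[
O\Bigl(\frac NW\,m_0^{1-\sigma}\Bigr)+O\bigl(N^{1-\eta^2}\bigr).
\]
The implicit constants do not depend on $w$. We now fix $w$ so large that the first term is at most $N/(2W)$.

\emph{Large obstructions: $m>N^{1-\eta}$.} Here $k=AC_n/f(m)$ is a positive integer, and $k\ll N^{d\eta}=N^{1/4}$. Also $f(m)\leq Af(n)$, so $m\ll N$. For each value of $k$, the equation
\[
f(m)=\frac{A}{kB}\,f(n)
\]
has $O(N^{2/3})$ solutions with $m\neq n$ in the relevant range, by Lemma \ref{lem:ratio}. Hence $O(N^{11/12})$ elements of $\mathcal N$ have a large obstruction.

Altogether, at most $N/(2W)+O(N^{1-\eta^2}+N^{11/12})$ elements of $\mathcal N$ have an obstruction. This is less than $|\mathcal N|$ when $N$ is large.
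\end{proof}

\begin{remark}
The existence of two distinct roots was used twice. It gives $\sigma>1$, and it makes the curves in Lemma \ref{lem:ratio} strictly convex or concave. For $f(x)=x^d$ both properties fail, and so does the proposition.
\end{remark}

\subsection{Coding finite sets}
For $u,v\in\NN$, consider the finite set
\[
\mathcal C(u,v)=\{\gcd(x,u): x\in X,\ x\mid v,\ x\nmid u\}.
\]
The relation $y\in\mathcal C(u,v)$ is definable in $(\NN;\mid,X)$.

\begin{corollary}\label{cor:code}
Every finite set of admissible numbers equals $\mathcal C(u,v)$ for some $u,v\in\NN$.
\end{corollary}
\begin{proof}
Let the set be $\{B_1,\dots,B_k\}$, and put $u=A_0=B_1\cdots B_k$. For $i=1,\dots,k$, apply Proposition \ref{prop:one} to $A_{i-1}$ and $B_i$ to obtain $C_i$, and put $A_i=A_{i-1}C_i$. Each $C_i$ is greater than $1$ and coprime to $u$. By induction, the elements of $X$ that divide $A_k$ but not $u$ are exactly $B_1C_1,\dots,B_kC_k$. Since $\gcd(B_iC_i,u)=B_i$, we can take $v=A_k$.
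\end{proof}

\subsection{Interpreting arithmetic}
Let $\mathcal P$ be the set of primes that divide some but not all elements of $X$. This set is definable in $(\NN;\mid,X)$. It is infinite, because the values of a non-constant polynomial have infinitely many prime divisors. For $b\in\NN$, put
\[
[b]=\{p\in\mathcal P: p\mid b\},\qquad \nu(b)=\bigl|[b]\bigr|.
\]
Then $\nu$ maps $\NN$ onto $\NN_0$, so Theorem \ref{thm:A}(ii) follows from the next lemma.

\begin{lemma}\label{lem:interpret}
The relations $\nu(a)=\nu(b)$, $\nu(a)+\nu(b)=\nu(c)$ and $\nu(a)\nu(b)=\nu(c)$ are definable in $(\NN;\mid,X)$.
\end{lemma}
\begin{proof}
We first note that every finite $S\subseteq\mathcal P$ equals $[B]$ for some admissible $B$. Indeed, fix $x_1\in X$. For $p\notin\mathcal P$ take $v_p(B)=v_p(x_1)$. For $p\in\mathcal P\setminus S$ take $v_p(B)=0$. For $p\in S$ take $v_p(B)$ to be any positive value of $v_p$ on $X$.

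By Corollary \ref{cor:code}, the families $\{[y]:y\in\mathcal C(u,v)\}$ are therefore exactly the finite families of finite subsets of $\mathcal P$. So we can quantify over finite subsets of $\mathcal P$ and over finite families of them. For finite $S,T,U\subseteq\mathcal P$, we can now express the required relations in turn.

First, $|S|=|T|$ if and only if some family of two-element sets is a perfect matching between $S\setminus T$ and $T\setminus S$. Next, $|U|=|S|+|T|$ if and only if $U$ is a disjoint union of two sets of sizes $|S|$ and $|T|$. Finally, if $S\neq\emptyset$, then $|U|=|S|\,|T|$ if and only if $U$ has a partition into blocks of size $|S|$ and a subset of size $|T|$ meeting each block exactly once. If $S=\emptyset$, the condition is $U=\emptyset$.
\end{proof}

\section{Proof of the decidable case}\label{sec:dec}

We now prove Theorem \ref{thm:A}(i). Suppose that $f$ has only one distinct root. This root is rational, so $f(x)=c(ax+b)^d$, where $c\in\QQ_{>0}$, $a\in\NN$, $b\in\ZZ$ and $\gcd(a,b)=1$. Put $R=\{y\in\NN:y\equiv b\bmod a\}$. Then $X$ differs from $\{cy^d:y\in R\}$ by a finite set. Hence $X$ is definable with parameters in $(\NN;\times,R)$, and it suffices to prove the following proposition. We use the well-known presentation of Skolem arithmetic by tree automata (see \cite{BG04}), with a convenient ordering of the primes.

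\begin{proposition}\label{prop:dec}
For any $c_1,\dots,c_k\in\NN$, the theory $\Th(\NN;\times,R,c_1,\dots,c_k)$ is decidable.
\end{proposition}
\begin{proof}
We interpret the structure in the weak monadic second-order theory of the binary tree $\{0,1\}^*$, which is decidable \cite{TW68,Don70}. List the primes as $p_1,p_2,\dots$, beginning with those that divide $ac_1\cdots c_k$. By Dirichlet's theorem, we can choose the rest of the list so that $p_i\bmod a$ is eventually periodic in $i$.

Represent $n\in\NN$ by the finite set of nodes $1^i0^{j+1}$ such that the coefficient of $2^j$ in the binary expansion of $v_{p_i}(n)$ is $1$. The set of representations is definable, and so is each constant. Multiplication becomes binary addition along each branch $1^i0^*$, which is defined by quantifying over the set of carries.

It remains to define $n\bmod a$. Label the node $1^i0^{j+1}$ by the residue of $p_i^{\lfloor v_{p_i}(n)/2^j\rfloor}$ modulo $a$. Label the node $1^i$, for $i\geq1$, by the residue of $\prod_{l\geq i}p_l^{v_{p_l}(n)}$. The label of $1^i0^{j+1}$ is the square of the label of $1^i0^{j+2}$, multiplied by $p_i$ if the node belongs to the representation of $n$. The label of $1^i$ is the product of the labels of $1^i0$ and $1^{i+1}$.

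These rules are definable, since $p_i\bmod a$ is eventually periodic. Together with the requirement that all but finitely many labels equal $1$, they determine the labelling. The label of the node $1$ is $n\bmod a$.
\end{proof}

\section{Proof of the criterion for addition}\label{sec:add}

In this section we prove Theorem \ref{thm:B}. We first treat the necessary conditions. We then reduce the quadratic case to numbers of the form $t(t+1)$, use these to read off the odd divisors of $p\pm1$, and define addition by recursion.

\subsection{The necessary conditions}
If $f$ has only one distinct root, then Proposition \ref{prop:dec} shows that $(\NN;\times,X)$ stays decidable after naming finitely many constants. So addition is not definable with parameters. The other condition comes from a simple instance of the Feferman--Vaught method \cite{FV59}.

\begin{lemma}
If $f$ has no root in $\ZZ_p$ for some prime $p$, then addition is not definable with parameters in $(\NN;\times,X)$.
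\end{lemma}
\begin{proof}
Since $\ZZ_p$ is compact, $v_p$ is bounded on $X$. Let $M$ be the set of positive integers prime to $p$, and identify $p^im\in\NN$ with $(i,m)\in\NN_0\times M$. Call a relation on $\NN$ \emph{split} if it is a finite union of sets $P\times Q$, where $P\subseteq\NN_0^k$ is definable in $(\NN_0;+)$ and $Q\subseteq M^k$ is arbitrary.

Equality, the graph of multiplication, all singletons and $X$ are split. Boolean operations and projections preserve this property, so every relation definable with parameters is split. In particular, a definable set of powers of $p$ has an eventually periodic set of exponents. But the set $\{p^{i^2}:i\in\NN\}$ is definable in $(\NN;+,\times)$.
\end{proof}

\subsection{Intersective quadratics}
For the rest of the section, $f$ is an intersective quadratic with distinct roots, and ``definable'' means definable with parameters in $(\NN;\times,X)$.

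The discriminant of $f$ is a square in every $\QQ_p$, and hence in $\QQ$. Thus
\[
f(x)=c(ax+b)(a'x+b'),
\]
where $c\in\QQ_{>0}$, $a,a'\in\NN$, $b,b'\in\ZZ$ and $\gcd(a,b)=\gcd(a',b')=1$. If a prime $p$ divided both $a$ and $a'$, then $f$ would have no root in $\ZZ_p$. So $\gcd(a,a')=1$. It follows that the non-zero integer $\delta=ab'-a'b$ is coprime to $aa'$. Exchanging the factors if necessary, we assume that $\delta>0$. Put $\gamma=c\delta^2/(aa')$ and
\[
\mathcal T=\{t\in\ZZ: a'\mid t,\ a\mid t+1\},\qquad Y=\{t(t+1):t\in\mathcal T\cap\NN\}.
\]

\begin{lemma}\label{lem:Y}
The set $Y$ is definable. Moreover, $B_0=2aa'\gamma$ is an integer, and every positive multiple of $B_0$ is admissible.
\end{lemma}
\begin{proof}
For $n\in\ZZ$, put $t=a'(an+b)/\delta$. Then $t+1=a(a'n+b')/\delta$, and so $f(n)=\gamma t(t+1)$. If $t$ is an integer, then $t\in\mathcal T$, because $\delta$ is coprime to $aa'$. Conversely, every $t\in\mathcal T$ satisfies $\delta t\equiv a'b\pmod{aa'}$, and so arises from some $n\in\ZZ$. Also, a rational number $t$ for which $t(t+1)$ is an integer is itself an integer. Since $t$ increases with $n$, it follows that $Y$ differs from $\{y\in\NN:\gamma y\in X\}$ by a finite set. Hence $Y$ is definable.

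Now let $k\in\NN$, let $p$ be a prime, and put $v=v_p(2aa'k)$. We claim that $v_p(t(t+1))=v$ for some $t\in\mathcal T$. If $v=0$, choose $t\equiv1\pmod p$. If $v>0$ and $p\nmid a$, choose $t\equiv p^v\pmod{p^{v+1}}$. If $p\mid a$, choose $t+1\equiv p^v\pmod{p^{v+1}}$. In each case the congruence is compatible with $t\in\mathcal T$. Thus $v_p(B_0k)=v_p(f(n))\geq0$ for some $n\in\ZZ$, as required.
\end{proof}

This allows us to code arbitrary finite relations.

\begin{lemma}\label{lem:wso}
There is a definable family of binary relations on $\NN$ which consists of exactly the finite ones.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Y} and Corollary \ref{cor:code}, the sets $\{k:B_0k\in\mathcal C(u,v)\}$ are exactly the finite subsets of $\NN$. Given finite sets $F,G$ and $r\in\NN$, consider the finite relation
\[
\{(x,y): xp\in F\text{ and }yp\in G\text{ for some prime }p\mid r\}.
\]
To obtain a given relation $\{(x_i,y_i):i\leq k\}$, choose distinct primes $r_1,\dots,r_k$ that divide none of the $x_j,y_j$. Then take $F=\{x_ir_i:i\leq k\}$, $G=\{y_ir_i:i\leq k\}$ and $r=r_1\cdots r_k$.
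\end{proof}

\subsection{The neighbours of a prime}
For $y=t(t+1)\in Y$ with $t\in\NN$, put $\kappa_y=2t+1$, so that $\kappa_y^2-1=4y$.

\begin{lemma}\label{lem:U}
The relation ``$y\in Y$, $j$ is an odd divisor of $y$, and $z=U_j(\kappa_y)$'' is definable.
\end{lemma}
\begin{proof}
Write $y=t(t+1)$ and $\kappa=\kappa_y$. We claim that an odd $z\in\NN$ satisfies $yz^2\in Y$ if and only if $z=U_i(\kappa)$ for some odd $i$.

If $yz^2=t'(t'+1)$, then $(2t'+1)^2-(\kappa^2-1)z^2=1$. By Lemma \ref{lem:pell}(i) and (ii), we get $z=U_i$ with $i$ odd. Conversely, let $i$ be odd. Then $T_i\equiv\kappa\pmod{4y}$ by Lemma \ref{lem:pell}(iii). As $aa'\mid y$, the integer $t'=(T_i-1)/2$ is congruent to $t$ modulo $aa'$. Hence $yU_i^2=t'(t'+1)\in Y$, which proves the claim.

Let $j$ be an odd divisor of $y$. By Lemma \ref{lem:pell}(iii), we have $j\mid U_i$ if and only if $j\mid i$, and in that case $U_j\mid U_i$. So among the odd multiples $z$ of $j$ with $yz^2\in Y$, the number $U_j$ is the one that divides all the others.
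\end{proof}

For an odd integer $k\geq3$, let $J(k)$ be the set of odd positive integers that divide $k-1$ or $k+1$. We can define this set when $k$ is prime.

\begin{lemma}\label{lem:J}
The relation ``$p$ is an odd prime and $j\in J(p)$'' is definable.
\end{lemma}
\begin{proof}
Each $J(p)$ is finite, so the primes dividing $aa'$ can be handled with parameters. Let $p\nmid 2aa'$ and let $j>1$ be odd. By Lemma \ref{lem:U}, it suffices to show that $j\in J(p)$ is equivalent to the following condition:
\begin{itemize}
\item[($*$)] there is $y\in Y$ with $j\mid y$ and $p\nmid y$ such that $j$ is the only divisor $i$ of $j$ with $p\mid U_i(\kappa_y)$.
\end{itemize}

Suppose that ($*$) holds, and take $\omega\in\FF_{p^2}$ with $\omega+\omega^{-1}=2\kappa_y$. By Lemma \ref{lem:pell}(iv), the order of $\omega^2$ is $j$. Since $\omega^p\in\{\omega,\omega^{-1}\}$, this order divides $p-1$ or $p+1$.

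Conversely, let $j\in J(p)$, and pick $\omega\in\FF_{p^2}^{\times}$ of order $j$. Then $\omega^p=\omega^{\pm1}$, so $\omega+\omega^{-1}\in\FF_p$. Write $j=j_1j_2$, where $j_1$ is coprime to $a$ and every prime factor of $j_2$ divides $a$. The moduli $a'j_1$, $aj_2$ and $p$ are pairwise coprime, so there is $t\in\NN$ with
\[
a'j_1\mid t,\qquad aj_2\mid t+1,\qquad 2(2t+1)=\omega+\omega^{-1}\ \text{ in }\FF_p.
\]
Then $y=t(t+1)$ lies in $Y$ and is divisible by $j$. We have $p\nmid y$ because $\omega\neq\pm1$. Since $\omega^2$ has order $j$, Lemma \ref{lem:pell}(iv) gives ($*$).
\end{proof}

Apart from one coincidence, the set $J(k)$ determines $k$.

\begin{lemma}\label{lem:inj}
Let $k>7$ and $k'\geq3$ be odd. If $J(k)=J(k')$, then $k=k'$.
\end{lemma}
\begin{proof}
Exactly one of the numbers $(k\pm1)/2$ is odd; call it $L$. The odd part of the other is at most $(L+1)/2\leq L$, so $L=\max J(k)$. The same applies to $k'$. Hence, if $k\neq k'$, then $\{k,k'\}=\{2L-1,2L+1\}$ and $L\geq5$.

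The odd part of $L-1$ lies in $J(2L-1)=J(2L+1)$, so it divides $L$ or $L+1$. It therefore equals $1$. In the same way, the odd part of $L+1$ equals $1$. So both $L-1$ and $L+1$ are powers of $2$, which forces $L=3$. This is a contradiction.
\end{proof}

\subsection{Defining addition}
We now match each integer with its copy in the interpretation of Lemma \ref{lem:interpret}. The recursion passes from a prime to the divisors of its neighbours, much as in Pratt's primality certificates \cite{Pra75}.

\begin{proof}[Proof of the converse in Theorem \ref{thm:B}]
Let $F\subseteq\NN$ be a finite set which is closed under taking divisors and contains $J(p)$ for each prime $p>7$ in $F$. Given a function $\phi\colon F\to\NN$, write $\overline n=\nu(\phi(n))$. Call $\phi$ a \emph{table} if the following conditions hold:
\begin{enumerate}
\item $\overline n=n$ for all $n\in F$ with $n\leq7$;
\item $\overline{mn}=\overline m\cdot\overline n$ whenever $mn\in F$;
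\item for each prime $p>7$ in $F$, the number $\overline p$ is odd and at least $3$, and $J(\overline p)=\{\overline j:j\in J(p)\}$.
\end{enumerate}
By Lemma \ref{lem:interpret}, every relation between values of $\nu$ that is definable in $(\NN_0;+,\times)$ is definable in our structure. Together with Lemmas \ref{lem:wso} and \ref{lem:J}, this shows that we can quantify over tables.

Every table satisfies $\overline n=n$ for all $n\in F$, as we check by induction on $n$. For $n\leq7$ this is (i), and for composite $n$ it follows from (ii). If $p>7$ is prime, then all elements of $J(p)$ are smaller than $p$. So (iii) and the inductive hypothesis give $J(\overline p)=J(p)$, and Lemma \ref{lem:inj} gives $\overline p=p$.

On the other hand, $\nu$ is surjective, so each set $\{1,\dots,n\}$ is the domain of a table. Therefore $x+y=z$ if and only if some table has $x,y,z$ in its domain and satisfies $\overline x+\overline y=\overline z$.
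\end{proof}

\section{Proof of the existential case}\label{sec:ex}

In this section we prove Theorem \ref{thm:C}. Let $X=\{n^2-1:n\geq2\}$. We call a relation on $\NN$ \emph{expressible} if it is defined in $(\NN;\times,X)$ by a formula that uses only constants, conjunctions, disjunctions and existential quantifiers. Divisibility and all finite relations are expressible.

\subsection{Square roots and neighbours}
The predicate $X$ tells us that $x+1$ is a square, but does not give us its square root. Our first step is to recover it.

\begin{lemma}\label{lem:root}
The relation $x=m^2-1$ is expressible.
\end{lemma}
\begin{proof}
Let $\theta(m,x)$ be the formula $x\in X\wedge 4m^2x\in X$. It holds when $x=m^2-1$, since $4m^2(m^2-1)=(2m^2-1)^2-1$.

Conversely, suppose that $\theta(m,x)$ holds, and write $x=\kappa^2-1$. By Lemma \ref{lem:pell}(i) and (ii), we have $2m=U_j(\kappa)$ for an even $j$. So either $m=\kappa$ or $m\geq4\kappa^3-2\kappa>x$. In both cases $x<m^2$.

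Now consider the formula
\[
\theta(m,x)\wedge\exists u,v,r,s\ \bigl(uv=x\wedge\theta(u,mr)\wedge\theta(v,ms)\bigr).
\]
It implies $m<u^2$ and $m<v^2$, and hence $m<uv=x$. So it implies $x=m^2-1$. If $x=m^2-1$ and $m\geq3$, then it is satisfied by $(u,v,r,s)=(m-1,m+1,m-2,m+2)$. The pair $(m,x)=(2,3)$ is added by a disjunction.
\end{proof}

\begin{lemma}\label{lem:neib}
The relation $|u-m|=1$ is expressible.
\end{lemma}
\begin{proof}
The pairs $(1,2)$ and $(2,1)$ can be added separately. By Lemma \ref{lem:root}, it therefore suffices to show that integers $u,m\geq2$ differ by $1$ if and only if there is $s\in\NN$ with
\[
u\mid m^2-1,\qquad m\mid u^2-1,\qquad s^2-1=4um,\qquad s\mid(2m)^2-1.
\]
If $|u-m|=1$, we take $s=u+m$.

Conversely, assume these conditions. Then $s$ divides $(4m^2-1)+s^2=4m(m+u)$ and is coprime to $4m$. So $m+u=ts$ for some $t\in\NN$. The numbers $u,m$ are coprime, and both divide
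\[
(m+u)^2-1=t^2(4um+1)-1.
\]
Hence $um\mid t^2-1$. But $m+u\leq um$, so $t^2<(m+u)^2/(4um)\leq um/4$. It follows that $t=1$, and so $(m-u)^2=s^2-4um=1$.
\end{proof}

\subsection{A copy of the integers}
The relation in Lemma \ref{lem:neib} does not say which of the two numbers is larger. We get around this by assigning signs according to residues modulo $3$.

Let $G=1+3\ZZ$, and represent $\xi\in G$ by $|\xi|$. This identifies $G$ with the set of positive integers prime to $3$, and it respects multiplication. That set is expressible, since it consists of $1$ and the neighbours of the positive multiples of $3$. We call a relation on $G$ expressible if the corresponding relation on $\NN$ is.

\begin{lemma}\label{lem:mid}
The relation $\xi+\eta=2\zeta$ on $G$ is expressible.
\end{lemma}
\begin{proof}
We first treat the map $S(\xi)=\xi+3$. Put $x=|\xi|$. If $x\equiv1\pmod3$, then $|S(\xi)|=x+3$. If $x\equiv2\pmod 3$ and $x\neq2$, then $|S(\xi)|=x-3$. Consider the conditions
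\[
|x-x_1|=1,\qquad xx_2=x_1^2-1,\qquad x_1x_3=x_2^2-1,\qquad 3\mid x_2.
\]
The first three say that $x,x_1,x_2,x_3$ is a progression with difference $1$ or $-1$. The last selects the difference $1$ if $x\equiv1\pmod 3$, and $-1$ if $x\equiv2\pmod3$. So for $x\neq2$ these conditions are solvable in $x_1,x_2\in\NN$ exactly when $x_3=|S(\xi)|$, and for $x=2$ they are not solvable. After adding the pair $(x,x_3)=(2,1)$, we conclude that the graph of $S$ is expressible.

We finish with a variant of Robinson's identity \cite{Rob49}. The equation
\[
S(\xi\zeta)\,S(\eta\zeta)=S^3\bigl(\zeta^2\,S^2(\xi\eta)\bigr),
\]
in which the powers of $S$ are iterates, expands to
\[
\xi\eta\zeta^2+3\zeta(\xi+\eta)+9=\xi\eta\zeta^2+6\zeta^2+9.
\]
Since $\zeta\neq0$, it is equivalent to $\xi+\eta=2\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Identify $\alpha\in\ZZ$ with $1+3\alpha\in G$. By Lemma \ref{lem:mid}, the relation $\alpha+\beta=2\rho$ on $\ZZ$ is expressible. Taking $\beta=0$ gives the doubling map. Addition is then expressible, because $\alpha+\beta=\rho$ is equivalent to $2\alpha+2\beta=2\rho$. The product in $G$ corresponds to the operation $\alpha+\beta+3\alpha\beta$ on $\ZZ$, so multiplication on $\ZZ$ is expressible as well.

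We can therefore translate any polynomial equation over $\ZZ$, effectively, into a sentence about $(\NN;\times,X)$ of the kind described at the start of this section, which is true exactly when the equation is solvable. Put this sentence in disjunctive normal form, and introduce a new unknown for each term to which $X$ is applied. The result is a finite disjunction of instances of the problem in Theorem \ref{thm:C}. An algorithm for that problem would thus solve Hilbert's tenth problem, which is impossible \cite{Mat93}.
\end{proof}

\end{document}
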